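\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{conjecture}{\bf Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{{\Large Short proofs for Ramsey numbers of\\ uniform loose paths and cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Omidi and Shahsiah conjectured that the $k$-uniform loose paths and cycles satisfy
$$R(\Pa^k_n,\Pa^k_m)=R(\Pa^k_n,\C^k_m)=R(\C^k_n,\C^k_m)+1=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor$$
whenever $n\geq m\geq 3$ and $k\geq 3$. Their main theorem is the case $k=3$. We give a short proof of it that uses no previously computed Ramsey number and treats the small cases together with the large ones. We also give short proofs of their two results for $k\geq 4$: for fixed $m$ the conjecture reduces to finitely many pairs of cycles, and it holds for $m=3$.
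\end{abstract}

\section{Introduction}

The \textit{Ramsey number} $R(\mathcal{G},\mathcal{H})$ of two $k$-uniform hypergraphs is the least $N$ for which every red-blue coloring of the complete $k$-uniform hypergraph $\K^k_N$ contains a red $\mathcal{G}$ or a blue $\mathcal{H}$. Take distinct vertices $a_0,\ldots,a_n$, called \textit{joints}, and pairwise disjoint sets $I_1,\ldots,I_n$ of $k-2$ further vertices each. The edges
$$e_i=\{a_{i-1}\}\cup I_i\cup\{a_i\},\qquad 1\leq i\leq n,$$
form the \textit{loose path} $\Pa^k_n$ of \textit{length} $n$ \textit{from $a_0$ to $a_n$}. Any vertex of $I_1$ can take the role of the end $a_0$, and similarly at the other end. Identifying $a_0$ with $a_n$ gives the \textit{loose cycle} $\C^k_n$, whose indices are read modulo $n$. We allow the cycle of length $2$ (two edges with two common vertices) and the path of length $0$ (one vertex).

Haxell et al.\ \cite{H} found the asymptotic value of $R(\C^3_n,\C^3_n)$, and Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} did so for every uniformity. Gy\'arf\'as and Raeisi \cite{GR} obtained exact values for two triangles and for two quadrangles, and asked for the general $3$-uniform formula. After a partial answer in \cite{MORS}, Omidi and Shahsiah proved it in \cite{OS1}. They gave a shorter proof in \cite{OS2}, which is the simplest one we know of.

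\begin{theorem}{\rm\cite{OS1,OS2}}\label{main}
If $n\geq m\geq 3$, then
$$R(\Pa^3_n,\Pa^3_m)=R(\Pa^3_n,\C^3_m)=R(\C^3_n,\C^3_m)+1=2n+\Big\lfloor\frac{m+1}{2}\Big\rfloor.$$
\end{theorem}

The paper \cite{OS2} states two conjectures for general $k$ and shows that they are equivalent.

\begin{conjecture}\label{c1}
If $k\geq 3$ and $n\geq m\geq 3$, then
$$R(\Pa^k_n,\Pa^k_m)=R(\Pa^k_n,\C^k_m)=R(\C^k_n,\C^k_m)+1=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor.$$
\end{conjecture}

\begin{conjecture}\label{c2}
If $k\geq 3$ and $n\geq m\geq 3$, then
$$R(\C^k_n,\C^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor.$$
\end{conjecture}

\noindent Further cases are proved in \cite{OS3,OS4,S}. We do not settle the conjectures in general.

In Section 2 we prove Theorem \ref{main}. The plan is that of \cite{OS1,OS2}: take a red cycle that is one edge too short, and use its edges two at a time to grow a blue path. Three changes shorten the argument.
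\begin{itemize}
\item The local step (Lemma \ref{local}) has two cases instead of four, and it lets us prescribe \textit{both} ends of the new blue piece. The blue path can therefore be grown greedily to a length fixed in advance. Maximal paths, configurations and the analysis of where the growth stops are no longer needed.
\item The vertex reserved for closing the blue path may also be used as its last end. One closing rule for each parity of $m$ then covers all $n\geq m\geq 3$.
\item The induction starts from a cycle of length $2$. The earlier proofs take $R(\C^3_3,\C^3_3)$ and $R(\C^3_4,\C^3_4)$ from \cite{GR} and treat $R(\C^3_4,\C^3_3)$ separately. Here these values come out of the general argument.
\end{itemize}
Sections 3 and 4 are not needed for Theorem \ref{main}. They give short proofs of the remaining results of \cite{OS2}, namely the reduction to finitely many $n$ and the case $m=3$.

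All proofs are included, beginning with the known lower bound.

\begin{lemma}{\rm\cite{GR}}\label{lower}
Each Ramsey number in Conjecture {\rm\ref{c1}} is at least its conjectured value.
\end{lemma}

\begin{proof}
Split the vertices into sets $A$ and $B$ with $|B|=\lfloor\frac{m-1}{2}\rfloor$. Color an edge blue if it meets $B$, and red otherwise. A blue path or cycle has at most $2|B|<m$ edges. There is no red $\C^k_n$ if $|A|=(k-1)n-1$, and no red $\Pa^k_n$ if $|A|=(k-1)n$.
\end{proof}

So only upper bounds remain. We write $x+I+y$ for $\{x\}\cup I\cup\{y\}$, and $xyz$ for the triple $\{x,y,z\}$. For a cycle $\C$ of length at least $3$, put
$$X_i=I_{i-1}\cup\{a_{i-1}\},\qquad Y_i=I_{i+1}\cup\{a_i\}.$$
Deleting $e_i$ leaves a path $\C-e_i$ that avoids $I_i$ and runs from any vertex of $X_i$ to any vertex of $Y_i$.

\section{Loose paths and cycles of uniformity $3$}

We first pass from cycles to paths. This step works for every $k\geq 3$ and follows \cite[Lemma 2]{GR} and \cite{OS2}.

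\begin{lemma}\label{transfer}
Let $n\geq m\geq 3$. If a coloring of $\K^k_{(k-1)n+\lceil m/2\rceil}$ has a red $\C^k_n$ but no red $\Pa^k_n$, then it has both a blue $\Pa^k_m$ and a blue $\C^k_m$.
\end{lemma}

\begin{proof}
Let $\C$ be the red cycle. If $x\in X_i\cup Y_i$ and $w\notin V(\C)$, then $x+I_i+w$ is blue, since it extends $\C-e_i$ to a path of length $n$. Let $b_i=a_i$ for odd $i<m$, and let $b_0,b_2,b_4,\ldots$ be the $\lceil m/2\rceil$ vertices outside $\C$. The edges
\begin{equation}\label{zigzag}
f_0=a_0+I_0+b_0,\qquad f_i=b_{i-1}+I_i+b_i\quad(1\leq i\leq m-1)
\end{equation}
form a blue $\Pa^k_m$. To get a blue $\C^k_m$, replace $f_0$ by $a_{m-1}+I_m+b_0$ if $m$ is even, and by $b_{m-1}+I_0+y$ with $y\in I_1$ if $m$ is odd.
\end{proof}

\begin{theorem}\label{equiv}
For each $k\geq 3$, Conjecture {\rm\ref{c2}} is equivalent to Conjecture {\rm\ref{c1}}.
\end{theorem}

\begin{proof}
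Assume Conjecture \ref{c2} and color $\K^k_{(k-1)n+\lceil m/2\rceil}$. If there is a red $\C^k_n$, Lemma \ref{transfer} gives both bounds involving paths. Otherwise there is a blue $\C^k_m$, and only $R(\Pa^k_n,\Pa^k_m)$ remains. If $n=m$, use Lemma \ref{transfer} with the colors exchanged. If $n>m$, Conjecture \ref{c2} also gives a blue $\C^k_{m+1}$, which contains $\Pa^k_m$. The converse is trivial.
\end{proof}

For the rest of this section $k=3$. The three red paths in the next proof also occur in \cite{OS1,OS2}. The point is that they suffice to join any two prescribed vertices, provided one exceptional vertex is avoided.

\begin{lemma}\label{local}
Let $u,a,b,c,d$ be distinct vertices with $bcd$ red, and let $W$ be a nonempty set of other vertices. Suppose that $\{u,a,b,c,d\}\cup W$ contains no red path of length $3$ from $u$ to $d$. Then there is $x\in W$ such that any two distinct $y,y'\in W\setminus\{x\}$ are the ends of a blue path of length $2$ whose other three vertices lie in $\{u,a,b,c\}$ or in $\{u,a,d\}$.
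\end{lemma}

\begin{proof}
Suppose that $uxa$ is red for some $x\in W$. Neither of the paths $(uxa,\,ayb,\,bcd)$ and $(uxa,\,ay'c,\,cbd)$ is red, so $(yba,\,acy')$ is blue.

Otherwise let $x\in W$ be arbitrary. Now $uay$ and $uay'$ are blue, and the path $(ucy,\,yba,\,ay'd)$ has a blue edge. Hence one of $(ycu,\,uay')$, $(yba,\,auy')$ and $(yua,\,ady')$ is blue.
\end{proof}

\begin{lemma}\label{step}
Let $n\geq m\geq 3$ and $s=\lfloor\frac{m-1}{2}\rfloor$. If a coloring of $\K^3_{2n+s}$ has a red $\C^3_{n-1}$ but no red $\C^3_n$, then it has a blue $\C^3_m$.
\end{lemma}

\begin{proof}
Let the red cycle $\C$ have edges $e_i=v_{2i-1}v_{2i}v_{2i+1}$, where the indices of the vertices are read modulo $2n-2$. Let $W$ be the set of the $s+2$ vertices outside $\C$, and put $r=\lfloor m/2\rfloor$.

\medskip
\noindent\textbf{Case 1.} All triples $v_jv_{j+1}w$ with $w\in W$ are blue.

Take $w_1,\ldots,w_{r+1}\in W$, distinct except that $w_{r+1}=w_1$ when $m$ is even. The edges
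$$w_iv_{3i-2}v_{3i-1},\qquad v_{3i-1}v_{3i}w_{i+1}\qquad(1\leq i\leq r),$$
together with $w_{r+1}v_0v_1$ when $m$ is odd, form a blue $\C^3_m$. There is room for them, as they use $\lfloor 3m/2\rfloor\leq 2n-2$ consecutive vertices of $\C$.

\medskip
\noindent\textbf{Case 2.} Some triple $v_jv_{j+1}z$ with $z\in W$ is red.

After rotating or reflecting $\C$, we may assume that this triple is $zv_0v_1$. The red path $(zv_0v_1,e_1,\ldots,e_{n-2})$ runs from either of $z,v_0$ to either of $v_{-1},v_{-2}$. It cannot be closed to a red $\C^3_n$, so
\begin{equation}\label{close}
zvw\ \text{ and }\ v_0vw\ \text{ are blue for all } v\in\{v_{-1},v_{-2}\},\ w\in W\setminus\{z\}.
\end{equation}

For $0\leq i\leq r-1$ we construct a blue path $\Q_i$ of length $2i$ such that
\begin{itemize}
\item[(i)] $\Q_i$ has exactly $i+1$ vertices in $W$, including its ends;
\item[(ii)] its other vertices lie in $\{v_1,\ldots,v_{4i+1}\}$, and it misses a vertex $u_i\in\{v_{4i},v_{4i+1}\}$, where $u_0=v_1$;
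\item[(iii)] $\Q_i$ misses $z$, except that $z$ may be an end when $i=s$.
\end{itemize}
Let $1\leq i\leq r-1$, so that $i\leq s$ and $2i\leq n-2$. Deleting $e_{2i-1}$ and $e_{2i}$ from $\C$ leaves a red path of length $n-3$ from $v_{4i+1}$ to $u_{i-1}$. Since there is no red $\C^3_n$, Lemma \ref{local} applies to $W$ and
$$(u,a,b,c,d)=(u_{i-1},v_{4i-2},v_{4i-1},v_{4i},v_{4i+1}).$$
Call the resulting exceptional vertex $x_i$.

For $\Q_0$ take a vertex of $W$ other than $z$ and, if $r>1$, other than $x_1$. For $i\geq 2$ the path $\Q_{i-1}$ has two ends. So at every step $\Q_{i-1}$ has an end $y\neq x_i$. Among the $s+2-i\geq 2$ vertices of $W$ outside $\Q_{i-1}$, choose $y'\neq x_i$, with $y'\neq z$ if $i<s$. Append to $\Q_{i-1}$ the blue path from $y$ to $y'$ given by Lemma \ref{local}. It misses $c$ or $d$, which we take as $u_i$. This gives $\Q_i$.

Let $\Q=\Q_{r-1}$ have ends $w\neq z$ and $w'$, with $w=w'$ when $m=3$. Since $4r-3\leq 2n-3$, property (ii) shows that $\Q$ misses $v_0$ and some $v\in\{v_{-1},v_{-2}\}$. If $m$ is odd, then $4r-3\leq 2n-5$, so $\Q$ misses both $v_{-1}$ and $v_{-2}$.

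If $m$ is even, then $r-1=s$. Thus $\Q$ misses exactly one vertex $y$ of $W$, and $z\in\{w',y\}$. Add the edges
$$w'yv,\qquad vv_0w.$$
If $m$ is odd, then $r=s$. Thus $\Q$ misses $z$ and one more vertex $y$ of $W$. Add the edges
$$w'zv_{-1},\qquad v_{-1}yv_0,\qquad v_0v_{-2}w.$$
The added edges are blue by (\ref{close}), and in both cases they complete a $\C^3_m$.
\end{proof}

\begin{theorem}\label{three}
If $n\geq m\geq 3$, then $R(\C^3_n,\C^3_m)=2n+\lfloor\frac{m-1}{2}\rfloor$.
\end{theorem}

\begin{proof}
We use induction on $n$. By Lemma \ref{step} it is enough to find a red $\C^3_{n-1}$ or a blue $\C^3_m$. For $n>m$ the induction hypothesis provides one. For $n=m$ the colors are symmetric, so any monochromatic $\C^3_{n-1}$ will do. If $n>3$, the induction hypothesis again provides one. If $n=3$, two of any three triples through a fixed pair have the same color, and they form a $\C^3_2$.
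\end{proof}

Theorems \ref{equiv} and \ref{three} together prove Theorem \ref{main}.

\section{A finite form of Conjecture \ref{c1} for $k\geq 4$}

As in \cite{OS2}, we try to merge two disjoint red cycles, and find a blue cycle if this fails. We take one of the red cycles to have length exactly $m$. The blue cycle then closes up by itself.

\begin{lemma}\label{merge}
Let $k\geq 4$ and $\ell\geq m\geq 3$. If a coloring of $\K^k_N$ has disjoint red cycles $\C$ and $\C'$ of lengths $\ell$ and $m$, then it has a red $\C^k_{\ell+m}$ or a blue $\C^k_m$.
\end{lemma}

\begin{proof}
Assume that there is no red $\C^k_{\ell+m}$, and use primes for the parts of $\C'$. For $1\leq i\leq m$, split $I_i\cup I'_i$ into two $(k-2)$-sets $G,G'$, each meeting both $I_i$ and $I'_i$. Any two edges $x+G+y'$ and $x'+G'+y$ with $x\in X_i$, $y\in Y_i$, $x'\in X'_i$, $y'\in Y'_i$ join $\C-e_i$ and $\C'-e'_i$ into a cycle of length $\ell+m$. So they are not both red, and some $H_i\in\{G,G'\}$ satisfies one of the following:
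\begin{itemize}
\item[(a)] $x+H_i+y'$ is blue for all $x\in X_i$ and $y'\in Y'_i$;
\item[(b)] $x'+H_i+y$ is blue for all $x'\in X'_i$ and $y\in Y_i$.
\end{itemize}
Reversing both cycles while keeping $e_1$ and $e'_1$ in place exchanges (a) and (b) for $i=1$. We may therefore assume that (b) holds for $i=1$.

Put $H_0=H_m$, which meets $I'_0=I'_m$. In case (a), let $f_i=x_i+H_i+a'_i$ with $x_i\in H_{i-1}\cap I_{i-1}$. In case (b), let $f_i=x_i+H_i+a_i$ with $x_i\in H_{i-1}\cap I'_{i-1}$. The sets $H_1,\ldots,H_m$ are pairwise disjoint and contain no joint of $\C$ or $\C'$. Hence $f_1,\ldots,f_m$ form a blue cycle with joints $x_1,\ldots,x_m$.
\end{proof}

\begin{theorem}\label{finite}
Fix $k\geq 4$ and $m\geq 3$. If Conjecture {\rm\ref{c2}} holds for $m\leq n\leq 2m-1$, then it holds for all $n\geq m$.
\end{theorem}

\begin{proof}
Let $n\geq 2m$ and use induction on $n$. A coloring of $\K^k_{(k-1)n+\lfloor(m-1)/2\rfloor}$ with no blue $\C^k_m$ has a red $\C^k_m$. The vertices outside this cycle number $R(\C^k_{n-m},\C^k_m)$, so they contain a red $\C^k_{n-m}$. Lemma \ref{merge} gives a red $\C^k_n$.
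\end{proof}

The range in \cite{OS2} is $m\leq n\leq 2m$. The proof of Theorem \ref{equiv} used cycles of length $m+1$, so passing to paths with $m$ fixed takes one more argument.

\begin{theorem}\label{fixed}
Fix $k\geq 3$ and $m\geq 3$. If Conjecture {\rm\ref{c2}} holds for all $n\geq m$, then so does Conjecture {\rm\ref{c1}}.
\end{theorem}

\begin{proof}
We use induction on $n$. As in Theorem \ref{equiv}, it remains to find a red $\Pa^k_n$ in a coloring of $\K^k_{(k-1)n+\lceil m/2\rceil}$ that has a blue cycle $\C$ of length $m$ but no blue $\Pa^k_m$. Put $j=n-m$, and let $W$ be the set of the $(k-1)j+\lceil m/2\rceil$ vertices outside $\C$. By the proof of Lemma \ref{transfer} with the colors exchanged, the edges (\ref{zigzag}) form a red path $\mathcal{F}$ for any distinct $b_0,b_2,\ldots\in W$.

If $j\geq m$, then by induction $W$ contains a red path of length $j$, say from $w$ to $w'$. Use the other $\lceil m/2\rceil-1$ vertices of $W$ as $b_2,b_4,\ldots$. Replace $b_0$ by $w$ in $f_0$ and by $w'$ in $f_1$, and insert the path between these two edges. This gives a red $\Pa^k_n$.

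Now let $j<m$. An edge made of a joint $a_i$ and $k-1$ vertices of $W$ is red, because it extends $\C-e_i$ to a path of length $m$. The path $\mathcal{F}$ starts at $a_0$, and it misses $a_2,a_4,\ldots,a_{2\lfloor j/2\rfloor}$ and $(k-1)j$ vertices of $W$. Prolong it beyond $a_0$ by a path of length $j$ whose joints in even positions are $a_0,a_2,a_4,\ldots$ and whose other vertices lie in $W$. This again gives a red $\Pa^k_n$.
\end{proof}

Thus, for fixed $k\geq 4$ and $m\geq 3$, Conjecture \ref{c1} is equivalent to its last equality for $m\leq n\leq 2m-1$.

\section{Loose cycles versus loose triangles}

In \cite{OS2} the case $m=3$ is obtained from the reduction above and separate results for $n=3,4,5,6$. We prove it directly. As in \cite{GR,OS2}, we start from a red and a blue edge that share $k-1$ vertices. The other ingredient is the standard odd cycle in a Kneser graph.

\begin{lemma}\label{odd}
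Let $|K|\geq 3$ and $|S|=2k-3$. There are $x_j\in K$ and $(k-2)$-sets $H_j\subseteq S$, indexed by $j\in\mathbb{Z}_{2k-3}$, such that $x_j\neq x_{j+1}$ and $H_j\cap H_{j+1}=\emptyset$ for all $j$.
\end{lemma}

\begin{proof}
Identify $S$ with $\mathbb{Z}_{2k-3}$ and put $H_j=\{j(k-2)+1,\ldots,(j+1)(k-2)\}$. For the $x_j$, properly color a graph cycle of length $2k-3$ with three elements of $K$.
\end{proof}

\begin{theorem}\label{triangle}
If $k\geq 3$ and $n\geq 3$, then $R(\C^k_n,\C^k_3)=(k-1)n+1$.
\end{theorem}

\begin{proof}
By Theorem \ref{three} we may assume that $k\geq 4$. Color $\K^k_{(k-1)n+1}$ with no blue $\C^k_3$. We may assume that both colors occur. Passing from a red edge to a blue edge by changing one vertex at a time, we find a $(k-1)$-set $K$ with $K\cup\{u\}$ red and $K\cup\{v\}$ blue. Let $U$ be the set of the remaining $(k-1)(n-1)-1$ vertices.

If $n=3$, apply Lemma \ref{odd} with $S=U$. Consecutive edges of the cyclic sequence $\{x_j\}\cup(S\setminus H_j)$ share exactly one vertex. The sequence has odd length, so two consecutive edges have the same color. With $K\cup\{u\}$ or $K\cup\{v\}$ they form a monochromatic triangle, which must be red.

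Now let $n\geq 4$, so that $|U|\geq 3k-4$ and $|U|\geq n$.

\medskip
\noindent\textbf{Case 1.} Every edge through $v$ inside $U\cup\{v\}$ is blue.

Let $g$ be an edge that avoids $v$ and contains two vertices $p,q\in U$. Choose disjoint $(k-2)$-sets $H,H'\subseteq U\setminus g$. Then $g$ forms a triangle with the blue edges $v+H+p$ and $v+H'+q$, so $g$ is red. Hence any $\C^k_n$ that avoids $v$ and has its joints in $U$ is red.

\medskip
\noindent\textbf{Case 2.} Some edge through $v$ inside $U\cup\{v\}$ is red.

Among the red paths in $U\cup\{v\}$ that contain $v$ and have length at most $n-3$, let $\Q$ be a longest one. Choose its ends $p,p'$ different from $v$, and put $S=U\setminus V(\Q)$.

Suppose that $\Q$ has length less than $n-3$. Then $|S|\geq 3k-4$, and every edge made of $p$ or $p'$ and $k-1$ vertices of $S$ is blue. Take a triangle with $p$ as a joint, with $p'$ in the opposite edge only, and with its other $3k-5$ vertices in $S$. It is blue, a contradiction.

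So $\Q$ has length $n-3$, and $|S|=2k-3$. Apply Lemma \ref{odd} and put
$$g_j=x_j+H_j+p,\qquad g'_j=x_j+H_j+p'.$$
The edges $g_j$, $g_{j+1}$ and $K\cup\{v\}$ form a triangle, so $g_j$ and $g_{j+1}$ are not both blue. Hence at most $k-2$ of the edges $g_j$ are blue, and the same holds for the $g'_j$. As there are $2k-3$ indices, $g_j$ and $g'_{j+1}$ are both red for some $j$. These two edges join $K\cup\{u\}$ and $\Q$ into a red $\C^k_n$.
\end{proof}

Combining Theorems \ref{fixed} and \ref{triangle} gives the last result of \cite{OS2}.

\begin{theorem}
For all $k\geq 3$ and $n\geq 3$,
$$R(\Pa^k_n,\Pa^k_3)=R(\Pa^k_n,\C^k_3)=R(\C^k_n,\C^k_3)+1=(k-1)n+2.$$
\end{theorem}

\end{document}
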